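\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\out}{\mathrm{out}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Divergence of the large dimension expansion of black hole spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

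\begin{document}

\begin{abstract}
We prove that the expansions in the inverse dimension of the decoupled quasinormal frequencies of the Schwarzschild black hole diverge, as expected by Emparan, Suzuki and Tanabe. The same holds for the Gregory--Laflamme wavenumber of the black string. We find the exact growth rate of the coefficients, which is slower than factorial, and show that they are combinations of multiple zeta values to all orders. A suitable truncation approximates the true eigenvalue with an error smaller than any exponential.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The vacuum Einstein equations contain no coupling constant, but they do contain the dimension $D$ of spacetime. Emparan, Suzuki and Tanabe \cite{EST13}, after earlier work in \cite{KS04,AGH07}, developed $1/D$ into an expansion parameter for black holes. When $D$ is large, the gravitational field is confined to a thin layer around the horizon, whose slow dynamics can be computed order by order. The resulting theory is surveyed in \cite{EH20}.

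Its basic test cases are linear. Consider the Schwarzschild black hole of radius $1$ in dimension $D=n+3$. For each angular momentum $\ell\ge2$, the computations of \cite{EST14} give three quasinormal frequencies that stay bounded as $n\to\infty$. One of these \emph{decoupled} frequencies is of vector type and two are of scalar type. The black string over this black hole is unstable at wavenumbers below a threshold $k_{\mathrm{GL}}$, found by Gregory and Laflamme \cite{GL93}. Several terms of the formal expansions of these quantities are known \cite{EST14,EST15a,EST15b}:
\begin{align*}
&\text{(V)} & i\omega&=\ell-1+\frac{(\ell-1)^2}{n}+\frac{2(\ell-1)^2(\zeta(2)-1)}{n^2}+\cdots,\\
&\text{(S)} & i\omega&=\ell-1\pm i\sqrt{\ell-1}+\cdots,\\
&\text{(GL)} & \frac{k_{\mathrm{GL}}^2}{n}&=1-\frac1n+\frac2{n^2}+\frac{4\zeta(3)-4}{n^3}+\cdots.
\end{align*}
They agree very well with numerical values, which raises the question whether they converge. This is discussed in \cite{EST15a} and \cite{EH20}. Divergence is expected there, on the evidence of the first terms and because the horizon does not decouple from the far region at finite $D$. To our knowledge, no proof was available, nor a description of the coefficients to all orders.

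In this article we settle the question in the three cases. Write $\lambda$ for the left-hand side above and $c_0$ for the leading term on the right. Put $p=2$ in cases (V) and (S), where $\ell\geq2$ is fixed, and $p=1$ in case (GL). The eigenvalue problems that define $\lambda$ are recalled in Section~\ref{sec:problems}.

\begin{theorem}\label{thm:main}
For every sufficiently large integer $n$ there is exactly one eigenvalue $\lambda(n)$ with $|\lambda(n)-c_0|\le 1/2$. It has an asymptotic expansion $\sum_{N\ge0}c_Nn^{-N}$ with the following properties.
\begin{enumerate}
\item Each $c_N$ is a $\Q(c_0)$-linear combination of multiple zeta values of weight at most $N$.
\item We have
\[
\limsup_{N\to\infty}\ \frac{\log N}{N}\,|c_N|^{1/N}=\frac{2}{pe}.
\]
\item For $M=\lfloor \frac p2\, n\log n\rfloor$ we have
\[
\Bigl|\lambda(n)-\sum_{N<M}c_Nn^{-N}\Bigr|\le n^{-(p/2+o(1))n}.
\]
\end{enumerate}
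\end{theorem}

\noindent
In particular, each of the series diverges for every value of $n$. The divergence is weaker than the factorial one familiar from perturbation theory, since the Borel transforms are entire. By (3), the truncated series misses no correction of size $e^{-cn}$, however large $c$ is.

The first section is formal. We reduce the three problems to one normal form and prove the assertion on the weights. This uses iterated integration of hyperlogarithms, in the manner of Brown \cite{Bro09} and Panzer \cite{Pan15}. In case (GL) an additional singular point threatens to produce $\log 2$ and alternating sums, and we exclude these by a monodromy argument.

In the second section we expand the solutions in powers of the frequency or wavenumber. The resulting recurrence has resonances at the even integers $n$. We bound its small divisors, compute the residues at the resonances and show that they govern the Borel transform. That poles accumulating at the point of expansion lead to a divergent series is an old idea, found in Poincar\'e \cite[Chapter VIII]{Poi93}.

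The large dimension method also yields nonlinear effective equations for the horizon. We do not study their solutions here, and we make no attempt at uniformity in $\ell$.

\section{Study of the coefficients}

\subsection{Three eigenvalue problems}\label{sec:problems}

Let $r$ be the radial coordinate and put $x=r^{-n}$, so that the horizon is at $x=1$ and infinity is at $x=0$. Primes denote derivatives in $x$, and $\theta=x\,d/dx$. In case (GL) we set $\ell=0$. We write
\[
\e=\frac1n,\qquad L=\ell\e,\qquad \kappa=(\e\lambda)^p,\qquad z=\kappa x^{-2\e},\qquad \kappa_1=\lim_{n\to\infty}n\kappa .
\]
Thus $\kappa_1=\lambda$ in case (GL) and $\kappa_1=0$ otherwise. The parameter $\lambda$ ranges over the disc $\Lambda=\{|\lambda-c_0|\le1/2\}$. We also need
\[
x_0=\frac{2(L-\e)(1+L+\e)}{(1+\e)(1+2\e)},\qquad X=x+x_0,\qquad b=\frac{1+2\e}{2+2\e}.
\]
The perturbations are governed by the equation
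\begin{equation}\label{eq:master}
x^2\bigl((1-x)\phi'\bigr)'=\bigl(\cV+(1-x)^{1-p}z\bigr)\phi,
\end{equation}
where
\[
\cV=\begin{dcases}
L(1+L)-(1+\e)^2x&\text{in case (V)},\\
L(1+L)+2(1+x_0)\frac xX\Bigl(\frac xX-1-\e\Bigr)&\text{in case (S)},\\
-\frac{2b(1-b)x^2}{(1-bx)^2}&\text{in case (GL)}.
\end{dcases}
\]
In the first two cases this is the master equation of Kodama and Ishibashi \cite{KI03} for $r^{(n+1)/2}\phi$, whose potential is
\[
\frac{1-x}{r^2}\Bigl(n^2\cV+\frac{n^2-1}4+\frac{(n+1)^2}4x\Bigr).
\]
For $n=1$ one recovers the Regge--Wheeler and Zerilli equations. In the third case it is the master equation for the static mode \cite{Kol08,AGH07}.

Put $s=-\lambda$ and $\nu=\lambda$ in cases (V) and (S). Put $s=\sqrt{n\lambda}$ and $\nu=0$ in case (GL). Then $z=(\e sr)^2$, and the exponents of \eqref{eq:master} at $x=1$ are $\pm\e\nu$. A solution is \emph{outgoing} if its continuation along a large circle to the ray $\arg r=-\arg s$ decays exponentially on that ray. This is the analytic continuation in $s$ of the solution that decays for $s>0$. In cases (S) and (GL) we use the principal value of $\arg s$. In case (V) the disc $\Lambda$ meets the cut, and we fix either of the two continuations across it. We call $\lambda\in\Lambda$ an \emph{eigenvalue} if the outgoing solution is $(1-x)^{-\e\nu}$ times a function holomorphic at $x=1$.

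\begin{remark}
In case (GL) the problem is self-adjoint with spectral parameter $-s^2$. For $z=0$ the solution regular at the horizon is $(1-2b+bx)/(1-bx)$, which has one zero in $(0,1)$. By Sturm's theorem there is exactly one negative eigenvalue. Hence $\lambda(n)$ in Theorem~\ref{thm:main} is indeed $k_{\mathrm{GL}}^2/n$.
\end{remark}

We substitute $\phi=x^{1+L}u$, $\phi=x^{1+L}u/X$ and $\phi=xu/(1-bx)$ in the three cases respectively. Equation \eqref{eq:master} becomes
\begin{equation}\label{eq:u}
\bigl(x^{2+2L}Pu'\bigr)'=x^{2L}(xQ+zR)\,u,
\end{equation}
with
\begin{align*}
&\text{(V)}& P&=1-x,& Q&=(1+L)^2-(1+\e)^2,& R&=\frac1{1-x},\\
&\text{(S)}& P&=\frac{1-x}{X^2},& Q&=\frac{L^2X+\sigma}{X^3},& R&=\frac1{(1-x)X^2},\\
&\text{(GL)}& P&=\frac{1-x}{(1-bx)^2},& Q&=\frac{1-2b}{(1-bx)^3},& R&=\frac1{(1-bx)^2}.
\end{align*}
Here
\[
\sigma=2(L-\e)(1+x_0)-x_0=\frac{x_0L(1+2L)}{1+L+\e}=O(\e^2).
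\]
From now on $\e$ may be any small complex number. Let $v$ be the solution of \eqref{eq:u} such that $(1-x)^{\e\nu}v$ is holomorphic at $x=1$ with value $1$. It depends holomorphically on $(\e,\lambda)$, and $v=1$ for $\e=0$. We set
\[
K(u)=n\,x^{2+2L}Pu',\qquad F=K(u)\,v-K(v)\,u .
\]
For a solution $u$, the Wronskian $F$ does not depend on $x$. The eigenvalues are the zeros of $F$ for $u$ outgoing.

The limit $T=\lim_{\e\to0}n(xQ+zR)$ equals $2(\ell-1)x$ in case (V), vanishes in case (S), and equals $\lambda(1-x/2)^{-2}-x(1-x/2)^{-3}$ in case (GL). By \eqref{eq:u},
\begin{equation}\label{eq:Kv}
K(v)\big|_{\e=0}=\nu-\int_x^1T\,dx .
\end{equation}

\subsection{A normal form}

In case (S) the singular point $-x_0$ collides with the origin as $\e\to0$. We remove it by a Darboux transformation. Let $q$ be $\ell$, $\ell-1$ and $0$ in cases (V), (S) and (GL) respectively, and put $a=1+2q\e$.

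\begin{proposition}\label{prop:normal}
For small $\e\neq0$, equation \eqref{eq:u} is equivalent to a system
\begin{equation}\label{eq:system}
\theta y=g/A,\qquad(\theta+a)g=zBy,
\end{equation}
with the following properties.
\begin{enumerate}
\item The functions $A$ and $B$ of $(x,\e)$ are holomorphic and have no zeros for $|x|<3/4$ and $\e$ near $0$. They have rational Taylor coefficients and equal $1$ at $x=0$. If $q=0$, then $A'(0)=0$.
\item The functions $u$ and $K(u)$ are linear combinations of $y$ and $ng$. For $x\ne0$ the coefficients are holomorphic at $\e=0$, and their Taylor coefficients in $\e$ lie in $\Q[\lambda]((x))[\log x]$.
\item Outgoing solutions correspond to outgoing solutions.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u_0$ be the solution of \eqref{eq:u} with $z=0$ that is holomorphic at the origin, with $u_0(0)=1$. The substitution
\begin{equation}\label{eq:subst}
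u=u_0\tilde y,\qquad K(u)=K(u_0)\,\tilde y+x^{1+2L}\,n\tilde g/u_0
\end{equation}
turns \eqref{eq:u} into
\begin{equation}\label{eq:tilde}
\theta\tilde y=\tilde g/(Pu_0^2),\qquad(\theta+1+2L)\tilde g=zRu_0^2\,\tilde y .
\end{equation}
In cases (V) and (GL) the function $u_0$ is holomorphic for $|x|<1$ and small $\e$, and $u_0=1$ for $\e=0$. We take $(y,g)=(\tilde y,\tilde g)$, $A=Pu_0^2$ and $B=Ru_0^2$. In case (GL) we have $P'(0)=2b-1$ and $2u_0'(0)=Q(0)=1-2b$, so $A'(0)=0$.

Consider case (S), and write
\[
u_0=\sum_{h\ge0}\frac{(L)_h^2}{h!\,(2+2L)_h}\,\chi(h)\,x^h,
\]
where $(\cdot)_h$ is the rising factorial. The differential equation becomes
\begin{multline*}
x_0(h+L)^2\bigl(\chi(h+1)-\chi(h)\bigr)+h(h+1+2L)\bigl(\chi(h)-\chi(h-1)\bigr)\\
=\bigl(2h(1+x_0)+\sigma\bigr)\chi(h).
\end{multline*}
Using the two expressions for $\sigma$, one checks that $\chi(h)=1+\alpha h+\beta h(h-1)$ is a solution, where
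\[
\alpha=\frac{1+2L}{L(1+L+\e)},\qquad\beta=\frac{(1+x_0)(L-\e)}{x_0L(1+L)(1+L+\e)}.
\]
As $\e\to0$ we have $L\alpha\to1$ and $L\beta\to1/2$. Hence $u_0$ is again holomorphic for $|x|<1$ and $\e$ near $0$, and
\begin{equation}\label{eq:u0}
u_0=1-\tfrac12L\log(1-x)+O(\e^2).
\end{equation}

Put $E=u_0^2/(1-x)$. The terms in $X^{-3}$ of \eqref{eq:u} give $u_0'/u_0=\sigma/(2x_0(1+x_0))$ at $x=-x_0$, so that $E'/E=(a-1)/x_0$ there. Since $(\theta+a)X^{-1}=x_0X^{-2}+(a-1)X^{-1}$, it follows that
\[
Ru_0^2=\frac E{X^2}=(\theta+a)\frac{E(-x_0)}{x_0X}+E_1 .
\]
Here $E_1$ is a second divided difference of $E$, and so is holomorphic in $(x,\e)$. Inverting $\theta+a$ on power series, define
\[
w=aE(-x_0)+ax_0X\,(\theta+a)^{-1}E_1,\qquad\gamma=\frac{w}{ax_0X}.
\]
Then $(\theta+a)\gamma=Ru_0^2$. The function $w$ is holomorphic, and it equals $1$ if $x=0$ or $\e=0$. Now set
\[
A=\frac{(ax_0\gamma)^2}{Ru_0^2}=\frac{(1-x)w^2}{u_0^2},\qquad
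B=\frac{(ax_0\gamma)^2}{Pu_0^2}=\frac{w^2}{(1-x)u_0^2},
\]
and
\begin{equation}\label{eq:darboux}
\tilde y=y+\frac{g}{a^2x_0^2\gamma}=y+\frac{X}{ax_0w}\,g,\qquad\tilde g=z\gamma y .
\end{equation}
Since $\theta z=-2\e z$, differentiation shows that \eqref{eq:darboux} carries \eqref{eq:system} to \eqref{eq:tilde}. This substitution is invertible and preserves exponential decay. Assertion (2) holds because $\e/x_0$ is holomorphic at $\e=0$, with value $1/(2\ell-2)$.
\end{proof}

Evaluating the Wronskian at $x=1/2$, we may therefore write
\begin{equation}\label{eq:F}
F=F(y,g)=\bigl(H_0\,y+H_1\,ng\bigr)\big|_{x=1/2},
\end{equation}
with $H_0$ and $H_1$ holomorphic in $(\e,\lambda)$. For $\e=0$ we have $H_1=1/2$ in cases (V) and (GL). In case (S), equations \eqref{eq:Kv}, \eqref{eq:u0} and \eqref{eq:darboux} give $H_1=(\ell-2\lambda)/(8\ell-8)$. Thus $H_1$ is bounded away from zero for $\lambda\in\Lambda$ and small $\e$.

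Let $\cL=\C[[x]][\log x]$. On $\cL$ the operator $\theta+1$ is bijective, and $\theta$ is surjective with kernel $\C$. Solving order by order, we see that the solutions of \eqref{eq:system} in $\cL[[\e]]$ form a free module of rank one over $\C[[\e]]$. Let $(\hat y,\hat g)$ be the generator in which the coefficient of $x^0(\log x)^0$ in $\hat y$ is $1$. It is defined over $\Q[\lambda]$, and each of its coefficients converges for $|x|<3/4$. At $\e=0$ we have
\begin{equation}\label{eq:leading}
\hat y=1,\qquad n\hat g=\frac{\kappa_1}{x}\int_0^xB\,dx .
\end{equation}
Write
\[
F(\hat y,\hat g)=\sum_{N\ge0}\Phi_N(\lambda)\,\e^N,
\]
and let $\hat u$ be the corresponding formal solution of \eqref{eq:u}. At $\e=0$, the function $K(\hat u)$ equals $\int_0^xT\,dx$ in cases (V) and (GL), and $\ell/2+\lambda^2/(2\ell-2)$ in case (S). By \eqref{eq:Kv},
\[
\Phi_0=\ell-1-\lambda,\qquad\Phi_0=\frac{\lambda^2}{2(\ell-1)}-\lambda+\frac\ell2,\qquad\Phi_0=2(\lambda-1)
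\]
in cases (V), (S) and (GL) respectively. In each case $c_0$ is the only zero of $\Phi_0$ in $\Lambda$, and it is simple.

\begin{definition}
The \emph{formal eigenvalue} $\hat\lambda=\sum_{N\geq0}c_N\e^N$ is the unique power series with constant term $c_0$ such that $\sum_N\Phi_N(\hat\lambda)\e^N=0$.
\end{definition}

\subsection{Hyperlogarithms and weights}

Let $\cZ_N$ be the $\Q$-span of $1$ and the multiple zeta values of weight at most $N$. In this section we prove the following.

\begin{proposition}\label{prop:weights}
For all $N\ge0$ we have $\Phi_N\in\cZ_N[\lambda]$ and $c_N\in\Q(c_0)\cdot\cZ_N$.
\end{proposition}

For a word $\mathsf w$ in the forms $dx/x$ and $dx/(1-x)$, let $I_{\mathsf w}(x)$ be the iterated integral from $0$, regularized so that $I_{dx/x}=\log x$. Let $\cH_N$ be the sum of the spaces $\cZ_k\cdot I_{\mathsf w}$ with $k+|\mathsf w|\le N$, and let $\cH_{-1}=0$. We put
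\[
\cO=\Q\Bigl[x,\frac1x,\frac1{1-x},\frac1{2-x}\Bigr],\qquad\cO_2=\Q\Bigl[x,\frac1{2-x}\Bigr],\qquad\cG_N=\cO_2\cH_N+\cO\cH_{N-1}.
\]
Note that $\cG_N\cG_{N'}\subseteq\cG_{N+N'}$. We use two standard facts, for which see \cite{Bro09,Pan15}. First, the logarithmic Laurent expansions at $0$ and at $1$ of an element of $\cO\cH_N$ have coefficients in $\cZ_N$. Their constant terms are called \emph{regularized values}. Second, let $\mathsf w$ be a word of maximal length in a non-zero linear combination of iterated integrals. Taking successive variations around $0$ and $1$, as prescribed by the letters of $\mathsf w$, turns this combination into a non-zero constant.

\begin{lemma}\label{lem:primitive}
Suppose that every branch of $\varphi\in\cO\cH_N$ has residue zero at $x=2$. Then $\varphi$ has a primitive in $\cG_{N+1}$. If moreover $\varphi\in\cG_N$, it has a primitive in $\cO\cH_N$.
\end{lemma}

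\begin{proof}
By partial fractions, integration by parts and induction on $N$, we may write
\[
\varphi=\varphi_1'+\frac{\psi_0}{x}+\frac{\psi_1}{1-x}+\frac{\psi_2}{2-x},\qquad\varphi_1\in\cO\cH_N,\quad\psi_0,\psi_1,\psi_2\in\cH_N .
\]
If $\varphi\in\cG_N$, we may take $\psi_0,\psi_1\in\cH_{N-1}$, because elements of $\cO_2$ have no poles at $0$ and $1$. By hypothesis every branch of $\psi_2$ vanishes at $x=2$. The same is then true of its iterated variations, so $\psi_2=0$ by the second fact above. Both claims follow.
\end{proof}

\begin{lemma}\label{lem:apparent}
For small $\e$, every branch of every solution of \eqref{eq:u} is single-valued along the circle $|x-2|=1/2$.
\end{lemma}

\begin{proof}
Only in case (GL) does the circle enclose a singular point, namely $x=1/b$. Put $1-x=(1-1/b)e^t$. Then \eqref{eq:master} reads
\[
\frac{d^2\phi}{dt^2}=\Bigl(\frac1{2\sinh^2(t/2)}+\kappa(1-x)x^{-2-2\e}\Bigr)\phi .
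\]
Every branch of $(1-x)x^{-2-2\e}$ has a critical point at $x=1/b$. The bracket is therefore $2t^{-2}+\text{const}+O(t^2)$. The exponents are $-1$ and $2$. Since the terms in $t^{-1}$ and $t$ are absent, the Frobenius series starting with $t^{-1}$ meets no obstruction at $t^2$. So all solutions are meromorphic at $t=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weights}]
Write $v=\sum v_N\e^N$ and $K(v)=\sum K_N\e^N$. We claim that
\[
v_N\in\cG_N[\lambda],\qquad K_N\in\cO\cH_N[\lambda].
\]
We have $v_0=1$ and
\[
K(v)'=n\,x^{2L}(xQ+zR)\,v,\qquad v'=\frac{\e\,K(v)}{x^{2+2L}P}.
\]
The coefficient of $\e^k$ in $n\,x^{2L}(xQ+zR)$ lies in $\cG_k[\lambda]$. Indeed, each logarithm comes with a factor $\e$, and each term with a pole at $0$ or $1$ carries one further factor $\e$. The coefficient of $\e^k$ in $1/(x^{2+2L}P)$ lies in $\cO\cH_k$.

Suppose that the claim holds for $v_0,\dots,v_N$ and $K_0,\dots,K_{N-1}$. Then $K_N'\in\cG_N[\lambda]$, and its residues at $x=2$ vanish by Lemma~\ref{lem:apparent}. The regularized values of $v$ and $K(v)$ at $x=1$ lie in $\Q[\lambda][[\e]]$, and they fix the constants of integration. So Lemma~\ref{lem:primitive} gives $K_N\in\cO\cH_N[\lambda]$. It follows that $v_{N+1}'\in\cO\cH_N[\lambda]$, and the same argument gives $v_{N+1}\in\cG_{N+1}[\lambda]$. This proves the claim.

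The series $K(\hat u)v-K(v)\hat u$ does not depend on $x$, so it equals its regularized value at $0$. The expansions of $\hat u$ and $K(\hat u)$ at $0$ have coefficients in $\Q[\lambda]$. Hence $\Phi_N\in\cZ_N[\lambda]$. As $c_0$ is a simple zero of $\Phi_0\in\Q[\lambda]$, the assertion on $c_N$ follows by induction.
\end{proof}

\subsection{Examples in low order}

In case (V), the equation $F=0$ says that $K(\hat u)-\lambda\hat u$ has regularized value zero at $x=1$. We find $\hat u=1-\e(\ell-1)\log(1-x)+O(\e^2)$. The coefficient of $\e$ in the equation gives
\[
c_1=\int_0^1\Bigl(\ell^2-1+4\ell(\ell-1)\log x-2(\ell-1)^2\log(1-x)\Bigr)x\,dx=(\ell-1)^2 .
\]

In case (GL), the equation says that $K(\hat u)$ vanishes at $x=1$. For $\lambda=1+O(\e)$ we find $\hat u=1+\e\log x+O(\e^2)$. The coefficient of $\e$ gives
\[
2c_1-2\int_0^1\frac{\log x}{(1-x/2)^2}\,dx-\int_0^1\frac{1-x}{(1-x/2)^2}\,dx=0 .
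\]
The two integrals are $-2\log2$ and $4\log2-2$. The logarithms cancel, as Proposition~\ref{prop:weights} requires, and $c_1=-1$. Both values agree with the expansions quoted in the introduction.

\section{Main result}

\subsection{A recurrence with small divisors}

In what follows, $C$ denotes a large constant that depends only on the case and on $\ell$, and may change from line to line. We often use that, for fixed $\beta>0$ and all $Y\ge1$,
\begin{equation}\label{eq:sum}
\sum_{j\ge1}(Yj^{-\beta})^j\le\sup_{j\ge1}\,(2Yj^{-\beta})^j\le\exp(CY^{1/\beta}).
\end{equation}

We look for a solution of \eqref{eq:system} of the form $y=\sum y_j(x)z^j$, $g=\sum g_j(x)z^j$, where $y_j$ and $g_j$ are power series in $x$. This leads to $y_0=1$, $g_0=0$ and
\begin{equation}\label{eq:rec}
(\theta+a-2\e j)\,g_j=By_{j-1},\qquad(\theta-2\e j)\,y_j=g_j/A .
\end{equation}
The constant terms satisfy a closed recurrence, which gives
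\begin{equation}\label{eq:flat}
y_j(0)=\frac{(n^2/4)^j}{j!\,(1-q-n/2)_j},\qquad g_j(0)=-2\e j\,y_j(0).
\end{equation}
We use the submultiplicative norm $\|\sum f_hx^h\|=\sum|f_h|2^{-h}$. The norms of $1/A$ and $B$ are bounded for $|n|\ge n_0$, where $n_0$ is a large constant.

\begin{definition}
Let $n\in\C$ and let $J\geq1$ be an integer. The pair $(n,J)$ is \emph{admissible} if $|n|\ge n_0$ and $|hn-2k|\ge1$ for all integers $h\ge1$ and $1\le k\le J$.
\end{definition}

\noindent
For $|n|\ge n_0$, this holds whenever $|n|\ge2J+1$, or $|\operatorname{Im}n|\ge1$, or $\operatorname{Re}n\le0$.

\begin{lemma}\label{lem:divisors}
If $(n,J)$ is admissible and $1\le j\le J$, then
\[
\|y_j\|+\|ng_j\|\le C^j\max(1,|n|/j)^j .
\]
Consequently, for $\lambda\in\Lambda$,
\begin{equation}\label{eq:main}
|\kappa|^j\bigl(\|y_j\|+\|ng_j\|\bigr)\le\bigl(C\min(j,|n|)^{-p}\bigr)^j .
\end{equation}
\end{lemma}

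\begin{proof}
Let $\delta_k$ be the minimum of $1$ and the numbers $|h-2k/n|$ for $h\ge1$. The operators in \eqref{eq:rec} are diagonal on monomials, so
\[
\|(\theta+a-2\e k)^{-1}\|\le\frac1{\delta_{k-q}},\qquad\|(\theta-2\e k)^{-1}\|\le\frac{\max(1,|n|/k)}{\delta_k}.
\]
We claim that $\prod_{k=1}^j\delta_k^{-1}\le C^j$. Since $\delta_k\ge1/2$ for $|k|\le|n|/4$, we may assume that $j>|n|/4$. By admissibility, $\delta_k\ge1/|n|$. Let $1/|n|\le t\le1/2$. If $|h-2k/n|\le t$ for some $k\le j$, then $h\le4j/|n|$. Each $h$ occurs for at most $t|n|+1\le2t|n|$ values of $k$. Thus at most $8tj$ indices $k\le j$ have $\delta_k\le t$, and
\[
\sum_{k=1}^j\log\frac1{\delta_k}\le j\log2+\int_0^{1/2}8tj\,\frac{dt}t\le5j .
\]
This proves the claim. The first estimate now follows from
\[
\prod_{k=1}^j\max(1,|n|/k)\le e^j\max(1,|n|/j)^j,\qquad|n|\le j\max(1,|n|/j).
\]
The second follows from $|\kappa|\le C|n|^{-p}$ and $p\ge1$.
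\end{proof}

\subsection{Approximate eigenvalues}

Consider the truncations
\[
y^J=\sum_{j\le J}y_jz^j,\qquad g^J=\sum_{j\le J}g_jz^j,\qquad F_J(n,\lambda)=F(y^J,g^J),
\]
where $F$ is given by \eqref{eq:F}. By \eqref{eq:main}, each $F_J$ is bounded near $n=\infty$, hence holomorphic there.

\begin{lemma}\label{lem:roots}
If $n_0$ and $J_0$ are large enough, the following holds for all admissible $(n,J)$ with $J\ge J_0$. The function $F_J(n,\cdot)$ has exactly one zero $\lambda_J(n)$ in $\Lambda$. This zero is holomorphic in $n$, also at infinity, and $|\lambda_J(n)-c_0|\le1/4$. On $\Lambda$ we have
\[
C^{-1}|\lambda-\lambda_J(n)|\le|F_J(n,\lambda)|\le C,\qquad C^{-1}\le|y^J(1/2)|\le C .
\]
If $J'\ge J$ and $(n,J')$ is admissible, then
\begin{equation}\label{eq:diff}
|F_{J'}-F_J|+|\lambda_{J'}-\lambda_J|\le\bigl(C\min(J,|n|)^{-p}\bigr)^{J+1}.
\end{equation}
\end{lemma}

\begin{proof}
As $\e\to0$, the operator $\e(\theta-2\e j)^{-1}$ tends to $-1/(2j)$ times evaluation at $0$. By induction on $j$,
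\[
\kappa^jy_j\longrightarrow\frac{(-\kappa_1/2)^j}{j!},\qquad
\kappa^j\,ng_j\longrightarrow\frac{(-\kappa_1/2)^{j-1}}{(j-1)!}\cdot\frac{\kappa_1}x\int_0^xB|_{\e=0}\,dx .
\]
The bound \eqref{eq:main} is at most $2^{-j}$ once $j$ and $|n|$ are large. Comparing with \eqref{eq:leading}, we see that
\[
y^J(1/2)\longrightarrow e^{-\kappa_1/2},\qquad F_J\longrightarrow e^{-\kappa_1/2}\Phi_0
\]
uniformly on $\Lambda$, as $n$ and $J$ tend to infinity through admissible pairs. Rouch\'e's theorem gives a unique simple zero, which tends to $c_0$. The lower bound for $F_J$ follows from the minimum principle for $F_J/(\lambda-\lambda_J)$. Summing \eqref{eq:main} over $J<j\le J'$ bounds $F_{J'}-F_J$. Evaluating this bound at $\lambda_{J'}$ completes \eqref{eq:diff}.
\end{proof}

We may assume that $2J_0+1\ge n_0$. Put $\Delta_{J_0}=\lambda_{J_0}$ and $\Delta_j=\lambda_j-\lambda_{j-1}$ for $j>J_0$. The function $\Delta_j$ is holomorphic and bounded by $(Cj^{-p})^j$ for $|n|\ge2j+1$. Hence
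\begin{equation}\label{eq:cNj}
\Delta_j=\sum_{N\ge0}c_{N,j}\,n^{-N},\qquad|c_{N,j}|\le(Cj^{-p})^j(2j+1)^N .
\end{equation}

\begin{lemma}\label{lem:coeff}
For all $N\geq0$ we have $c_N=\sum_{j\ge J_0}c_{N,j}$.
\end{lemma}

\begin{proof}
Apply Cauchy's inequalities to \eqref{eq:main} on $|n|=\max(n_0,2j+1)$. The coefficients of $\e^N$ in $y_jz^j$ and $ng_jz^j$ are polynomials in $\log x$ of degree at most $N$, whose coefficients have norm $O_N(j^N(Cj^{-p})^j)$. So the Taylor series of $(y^J,g^J)$ converge coefficientwise to a solution of \eqref{eq:system} in $\cL[[\e]]$, uniformly on $\Lambda$. This solution is $(\hat y,\hat g)$ times a series $e^{-\kappa_1/2}+O(\e)$. Now let $J\to\infty$ in the Taylor expansion of $F_J(n,\lambda_J(n))=0$. The series $\sum_{N,j}c_{N,j}\e^N$ has constant term $c_0$ and satisfies the equation that defines $\hat\lambda$.
\end{proof}

\subsection{Comparison with the exact eigenvalue}

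\begin{proposition}\label{prop:exact}
Let $n$ be a large positive integer and $J=\lfloor(n-1)/2\rfloor$. There is exactly one eigenvalue $\lambda(n)$ in $\Lambda$, and
\[
|\lambda(n)-\lambda_J(n)|\le n^{-(p/2+o(1))n}.
\]
\end{proposition}

\begin{proof}
All estimates are uniform in $\lambda\in\Lambda$. By Lemma~\ref{lem:divisors}, we have $\|y_j\|+\|g_j\|\le C^n$ for $j\le J$. Put $\mu=n/2+q$ and $\rho=sr$, so that $z=\e^2\rho^2$ and $\theta=-\e\rho\,d/d\rho$. For $A=B=1$, the outgoing solution of \eqref{eq:system} is $(U,\theta U)$, where
\[
U=\frac2{\Gamma(\mu)}\Bigl(\frac\rho2\Bigr)^\mu\mathrm K_\mu(\rho)
\]
and $\mathrm K_\mu$ is the modified Bessel function. We normalize the true outgoing solution $(y^\out,g^\out)$ by requiring $y^\out/U\to1$ as $\rho\to+\infty$. We shall compare it with $(y^J,g^J)$ at the radius $r_1$ given by
\[
\eta=\frac1{\log n},\qquad r_1=(\eta n^p)^{1/2}.
\]
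There $|z|=|\lambda|^p\eta$, and $x$ equals $x_1=n^{-(p/2+o(1))n}$.

We first work on the ray $\rho\ge\rho_1=|s|r_1$, where $\rho_1$ is of order $n\sqrt\eta$. The function $Y=\rho^{1/2-\mu}A^{1/2}y$ satisfies
\[
\frac{d^2Y}{d\rho^2}=(1+V)Y,\qquad V=\frac{\mu^2-1/4}{\rho^2}+O\bigl(|x|(1+|z|^{-1})\bigr).
\]
The integrals over the ray of the two terms of $V$ are $O(n\sqrt{\log n})$ and $O(x_1\log n)$. Up to a constant, the decaying solution is $e^{-\rho}Z$, where
\[
Z(\rho)=1+\frac12\int_\rho^\infty\bigl(1-e^{2(\rho-t)}\bigr)V(t)Z(t)\,dt .
\]
It is holomorphic in $\lambda$. By Gronwall's inequality, $Z$ and $dZ/d\rho$ are bounded by $n^{o(n)}$, and omitting the second term of $V$ changes them by at most $n^{o(n)}x_1$. The normalizing factor $2^{-\mu}\rho_1^{\mu-1/2}/\Gamma(\mu)$ is at most $C^n$.

Next we follow the circle $|r|=r_1$ from the ray to the positive axis. In the variable $\log x$ this path has length $O(n)$. The coefficients of \eqref{eq:system} are bounded on it, and $A,B=1+O(x_1)$. So we lose only another factor $C^n$, and
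\begin{equation}\label{eq:step1}
(y^\out,g^\out)=(U,\theta U)+O(n^{o(n)}x_1)\qquad\text{at }r=r_1 .
\end{equation}

By \eqref{eq:flat}, we also have $(y^J,g^J)=(U^J,\theta U^J)+O(C^nx_1)$ at $r_1$, where
\[
U^J=\sum_{j\le J}\frac{(\rho/2)^{2j}}{j!\,(1-\mu)_j}.
\]
To bound $U-U^J$, replace the order $\mu$ by a point $\mu'$ of the circle $|\mu'-\mu|=1/4$. The series for the Bessel function gives
\[
U-U^J=\sum_{j>J}\frac{(\rho/2)^{2j}}{j!\,(1-\mu')_j}+\frac{\Gamma(-\mu')}{\Gamma(\mu')}\sum_{j\ge0}\frac{(\rho/2)^{2\mu'+2j}}{j!\,(1+\mu')_j}.
\]
The point $\mu'$ is at distance at least $1/4$ from the integers. Hence $|(1-\mu')_j|\ge j!/4^j$ and $|\Gamma(-\mu')/\Gamma(\mu')|\le C^nn^{-n}$. Since $|\rho|^2\le Cn^2\eta$, both terms and their images under $\theta$ are $O(C^n\eta^J)$. The difference $U-U^J$ is holomorphic in the order inside the circle, because $J\le\mu-1/2$. So the bound also holds at $\mu'=\mu$. Together with \eqref{eq:step1}, this shows that $D_0=y^\out-y^J$ and $D_1=g^\out-g^J$ are $O(C^n\eta^J)$ at $x=x_1$.

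On the interval $[x_1,1/2]$ we have $|z|\le C\eta$ and
\[
\theta D_0=D_1/A,\qquad(\theta+a)D_1=zBD_0+By_Jz^{J+1}.
\]
Put $D_2=|D_0|+\|1/A\|\,|D_1|$. As $a\ge1$, we obtain $\theta D_2\le C|z|D_2+C^n|z|^{J+1}$ almost everywhere. Moreover $\int_{x_1}^{1/2}|z|\,dx/x\le Cn\eta$. Hence $D_2\le C^n\eta^J$ on the whole interval, and this is $o(1/n)$. In particular $F(y^\out,g^\out)-F_J\to0$. By Rouch\'e's theorem there is exactly one eigenvalue $\lambda(n)$ in $\Lambda$.

For the sharper estimate, consider $W=y^\out g^J-g^\out y^J$. We have
\[
\theta(x^aW)=-x^aBy_Jz^{J+1}y^\out,\qquad x^a|z|^{J+1}\le x|z|^{n/2}=|\kappa|^{n/2}.
\]
Also $|y^\out|\le C^n$ on the interval, and $|x^aW|\le C^nx_1$ at $x_1$. Integration gives $|W(1/2)|\le n^{-(p/2+o(1))n}$. At $\lambda=\lambda(n)$, formula \eqref{eq:F} yields $F_J=nH_1W(1/2)/y^\out(1/2)$. We conclude by the lower bounds of Lemma~\ref{lem:roots}.
\end{proof}

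\subsection{Resonances}

Let $m$ be a large even integer, and put
\[
\square_m=\{n\in\C:|\operatorname{Re}n-m|\le1,\ |\operatorname{Im}n|\le1\},\qquad J_m=\lfloor3m/4\rfloor .
\]
The pair $(n,J_{m+2})$ is admissible on the boundary of this square. The pair $(n,m/2-1)$ is admissible on the whole square.

\begin{proposition}\label{prop:residue}
There is a number $d_m$ with
\[
C^{-m}m^{-pm/2}\le|d_m|\le C^mm^{-pm/2}
\]
such that, for all $\tau\in\C$,
\[
\frac1{2\pi i}\int_{\partial\square_m}\lambda_{J_m}(n)\,e^{n\tau}dn=d_me^{m\tau}+O\bigl(C^mm^{-pm}e^{(m+2)|\tau|}\bigr).
\]
\end{proposition}

\begin{proof}
Put $J=m/2-1$, $\mu=m/2+q$ and $G=F_{J_m}-F_J$. On $\partial\square_m$, both $G$ and $\lambda_{J_m}-\lambda_J$ are $O(C^mm^{-pm/2})$ by \eqref{eq:diff}. Taylor's formula and Cauchy's inequalities in $\lambda$ give
\begin{equation}\label{eq:newton}
\lambda_{J_m}=\lambda_J-\frac{G(n,\lambda_J)}{\partial_\lambda F_J(n,\lambda_J)}+O(C^mm^{-pm}).
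\end{equation}
The function $\lambda_J$ is holomorphic in the square. So is the denominator, whose modulus lies between $C^{-1}$ and $C$.

For $n\in\square_m$ and $j\le J_m$, only two divisors in \eqref{eq:rec} vanish, and each has a simple zero at $n=m$. One concerns the coefficient of $x$ in $y_{m/2}$, the other the constant term of $g_\mu$. They do not produce a double pole. If $q\ge1$, the first comes earlier in the recurrence, but it does not affect the constant terms. If $q=0$, the second comes earlier, but it does not affect the coefficient of $x$ in $g_\mu/A$, because $A'(0)=0$. Hence $y_j$, $g_j$ and $G$ have at most a simple pole at $m$, and no other pole in the square. The integral formula follows from \eqref{eq:newton}, with
\[
d_m=-\frac{\operatorname{Res}_{n=m}G}{\partial_\lambda F_J}\qquad\text{at }\lambda=\lambda_J(m).
\]
The bound for $G$ on the boundary gives the upper bound for $d_m$.

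For the lower bound, let $y_j^*$ and $g_j^*$ be the residues of $y_j$ and $g_j$ at $m$. They vanish for $j<m/2$. Their norms are at most $C^m$, by Lemma~\ref{lem:divisors} on $\partial\square_m$. Since the poles are simple, they satisfy \eqref{eq:rec} with $n=m$. From now on take $n=m$, regard $z$ as an independent variable, and put
\[
y^*=\sum_{j\le J_m}y_j^*z^j,\qquad g^*=\sum_{j\le J_m}g_j^*z^j,\qquad W=y^Jg^*-g^Jy^* .
\]
At $\lambda=\lambda_J(m)$ we have $F(y^J,g^J)=0$, and therefore
\begin{equation}\label{eq:res}
\operatorname{Res}_{n=m}G=F(y^*,g^*)=\frac{mH_1W}{y^J}\qquad\text{at }x=\tfrac12,\ z=2^{2/m}\kappa .
\end{equation}

The pair $(y^J,g^J)$ satisfies the recurrence modulo $z^{m/2}$. The pair $(y^*,g^*)$ is divisible by $z^{m/2}$ and satisfies it modulo $z^{J_m+1}$. It follows that
\[
\Bigl(x\partial_x+a-\frac2m\,z\partial_z\Bigr)W\equiv0\pmod{z^{J_m+1}}.
\]
This operator is diagonal on the monomials $x^hz^j$, and it kills only those with $j=\mu+hm/2$. Thus $W\equiv w_mz^\mu$ modulo $z^{J_m+1}$ for a constant $w_m$, which we can compute at $x=0$. There $y^*$ and $g^*$ are divisible by $z^\mu$, while $g^J$ is divisible by $z$. Since $g_\mu(0)=n\,y_{\mu-1}(0)/(n-m)$, formula \eqref{eq:flat} gives
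\[
w_m=g_\mu^*(0)=m\,\frac{(-m^2/4)^{\mu-1}}{((\mu-1)!)^2}.
\]
By Stirling's formula, $|w_m|\ge1$ for large $m$.

At the point in \eqref{eq:res} we have $C^{-1}m^{-p}\le|z|\le Cm^{-p}$. So $|w_mz^\mu|\ge C^{-m}m^{-pm/2}$, whereas the remaining terms of $W$ contribute $O(C^mm^{-3pm/4})$. As $H_1$ is bounded below and $y^J(1/2)$ is bounded above, the lower bound for $d_m$ follows.
\end{proof}

\subsection{Final estimates}

Consider the Borel transform
\[
\cB(\tau)=\sum_{N\ge0}c_{N+1}\frac{\tau^N}{N!}.
\]

\begin{proposition}\label{prop:borel}
The function $\cB$ is entire, and for all large $t$
\[
\exp\bigl(C^{-1}e^{2t/p}\bigr)\le\max_{|\tau|\le t}|\cB(\tau)|\le\exp\bigl(Ce^{2t/p}\bigr).
\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem:coeff} and \eqref{eq:cNj} give
\[
|\cB(\tau)|\le\sum_j(Cj^{-p})^j(2j+1)e^{(2j+1)|\tau|},
\]
so the upper bound follows from \eqref{eq:sum}. They also show that
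\[
\cB(\tau)=\lim_{J\to\infty}\frac1{2\pi i}\int_{|n|=2J+1}\lambda_J(n)\,e^{n\tau}dn .
\]
Fix a large even integer $m_0$. Let $\Omega_J$ be the union of the central square $|\operatorname{Re}n|,|\operatorname{Im}n|\le m_0-1$ and of the squares $\square_m$ for even $m_0\le m\le2J$. The pair $(n,J)$ is admissible outside the interior of $\Omega_J$, so we may integrate over $\partial\Omega_J$ instead. We compare this integral with
\begin{equation}\label{eq:boxes}
\sum_m\frac1{2\pi i}\int_{\partial\square_m}\lambda_{\min(J,J_m)}(n)\,e^{n\tau}dn .
\end{equation}
The boundary of the central square contributes $O(e^{2m_0|\tau|})$ to the difference. On the horizontal sides of $\square_m$, and on the side that it shares with $\square_{m+2}$, the two approximate eigenvalues involved differ by $O(C^mm^{-3pm/4})$, by \eqref{eq:diff}. On the last vertical side they agree.

To the terms of \eqref{eq:boxes} with $J_m\le J$ we apply Proposition~\ref{prop:residue}. In the other terms we subtract $\lambda_{m/2-1}$, which is holomorphic in $\square_m$. They are then $O(C^mm^{-pm/2}e^{(m+2)|\tau|})$ with $m>4J/3$, so their sum tends to zero as $J\to\infty$. Summing the errors by \eqref{eq:sum}, we obtain
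\begin{equation}\label{eq:dirichlet}
\cB(\tau)=\sum_{\substack{m\ge m_0\\ m\text{ even}}}d_me^{m\tau}+O\Bigl(\exp\bigl(Ce^{4|\tau|/(3p)}\bigr)\Bigr).
\end{equation}

Put $\tau=t+i\vartheta$, multiply by $e^{-im\vartheta}$ and average over $\vartheta\in[0,\pi]$. This isolates one term:
\[
|d_m|e^{mt}\le\max_{|\tau|\le t+\pi}|\cB(\tau)|+\exp\bigl(Ce^{4t/(3p)}\bigr).
\]
Let $m$ be the largest even integer below $\delta e^{2t/p}$. If the constant $\delta>0$ is small enough, Proposition~\ref{prop:residue} shows that the left-hand side is at least $e^m$. Since $4/(3p)<2/p$, the last term is negligible, and the lower bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence and uniqueness of $\lambda(n)$ are in Proposition~\ref{prop:exact}, and (1) is in Proposition~\ref{prop:weights}.

For (2), apply Cauchy's inequality to $\cB$ on the circle $|\tau|=\frac p2\log(N/\log N)$. By Proposition~\ref{prop:borel},
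\[
|c_{N+1}|\le N!\,e^{CN/\log N}\Bigl(\frac p2\log\frac N{\log N}\Bigr)^{-N},
\]
so the upper limit is at most $2/(pe)$. Suppose that it is smaller. Then there is $0<\beta<2/p$ such that $|c_{N+1}|\le N!\,(\beta/\log N)^N$ for all large $N$. Choose $\beta<\beta'<2/p$ and let $|\tau|\le t$. The terms of $\cB(\tau)$ with $N\ge e^{\beta't}$ are bounded by $(\beta/\beta')^N$. The sum of the others is at most $\exp(O(e^{\beta't}\log t))$. This contradicts the lower bound of Proposition~\ref{prop:borel}.

For (3), let $J=\lfloor(n-1)/2\rfloor$. By Lemma~\ref{lem:coeff},
\[
\lambda_J(n)-\sum_{N<M}c_Nn^{-N}=\sum_{j\le J}\Bigl(\Delta_j(n)-\sum_{N<M}c_{N,j}n^{-N}\Bigr)-\sum_{j>J}\sum_{N<M}c_{N,j}n^{-N}.
\]
The term of index $j$ has modulus at most
\[
(M+1)\,(Cj^{-p})^j\Bigl(\frac{2j+1}n\Bigr)^M .
\]
This follows from \eqref{eq:cNj}, together with the Schwarz lemma when $j\le J$. The inequality $t\le e^{t-1}$ bounds the last factor by $e^{-M}n^{p(2j+1)/2}$. By \eqref{eq:sum}, the total is at most $C^ne^{-M}\le C^nn^{-pn/2}$. Now (3) follows from Proposition~\ref{prop:exact}.

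Finally, (2) shows that $|c_N|^{1/N}\le\min(CN,n/2)$ for $1\le N<M$ when $n$ is large. For fixed $k\ge1$ we therefore have
\[
\sum_{k\le N<M}|c_N|n^{-N}\le n^{-k}\sum_{N\ge k}(CN)^k2^{k-N}=O_k(n^{-k}).
\]
Together with (3), this proves that $\sum c_Nn^{-N}$ is the asymptotic expansion of $\lambda(n)$.
\end{proof}

It is instructive to compare \eqref{eq:dirichlet} with the usual picture of a divergent perturbation series. There the coefficients grow like $N!\,c^{-N}$, the Borel transform has a singularity at distance $c$, and optimal truncation leaves an error of about $e^{-cn}$. The sequences $c_N$ behave instead like the Bell numbers, whose exponential generating function $e^{-1}\sum_me^{m\tau}/m!$ has the same shape as the sum in \eqref{eq:dirichlet}.

The divergence does come from the far region, as argued in \cite{EST15a,EH20}. The constant $w_m$ is determined by the flat equation $A=B=1$, whose Bessel functions have integer order exactly when $n$ is even. However, the two flat solutions mix only where $|z|$ is of order one. This happens at radii of order $n^{p/2}$, where the field $r^{-n}$ of the black hole has size $n^{-(p/2+o(1))n}$. That is the scale of the residues $d_m$ and of the error bound in Theorem~\ref{thm:main}.

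\end{document}
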